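# On the sign of the regularized Ricci curvature of the Yang–Mills orbit space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space of irreducible connections modulo gauge transformations has nonnegative sectional curvature. Its Ricci tensor is a divergent trace, which Singer proposed to define by zeta regularization. It has been asked, in connection with the mass gap, whether this tensor has a positive lower bound.

We show that it has no lower bound at all, for every closed manifold of dimension 2 or 3, every compact connected semisimple group and every principal bundle. The trace defect formulas reduce the tensor to the Hessian of a determinant and the regular part of a Green's function. From this we find its leading term in strong abelian fields, which is negative. The conclusion persists when the Hessian of a weight of quadratic growth is added. In dimension 3, the Ricci tensor is unbounded below on every nonempty open subset of the orbit space.

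## Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $n=2$ or $3$, and let $G\ne\{1\}$ be a compact connected semisimple Lie group. Fix a principal $G$-bundle over $M$, and give its adjoint bundle $E$ the metric defined by minus the Killing form. A smooth connection $A$ is *irreducible* when its stabilizer in the gauge group is the center of $G$. The Laplacian $\Delta_A=d_A^*d_A$ on sections of $E$ is then invertible.

The irreducible connections modulo gauge transformations form the orbit space $\mathcal B$, the configuration space of Yang–Mills theory on $\mathbb R\times M$. Its tangent space at $A$ consists of the *horizontal* $E$-valued 1-forms, those with $d_A^*X=0$, and carries the $L^2$ metric. The orthogonal projection onto it is $\Pi=I-d_A\Delta_A^{-1}d_A^*$. With $b\phi=[X,\phi]$, the curvature of $\mathcal B$ is given by
$$
\langle R(Y,X)X,Y\rangle=\langle J_XY,Y\rangle,\qquad J_X=3\,\Pi\, b\,\Delta_A^{-1}b^*\,\Pi\tag{0.1}
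$$
(Singer [S], Babelon and Viallet [BV]; see also [GP]).

The Ricci curvature in the direction $X$ ought to be the trace of $J_X$. But $J_X$ is a pseudodifferential operator ($\psi$do) of order $-2$, and is not trace class. Following [S], one takes a positive Laplacian $P$ on $E$-valued 1-forms and sets
$$
\operatorname{Ric}_A(X,X)=\text{the constant term at }z=0\text{ of }\operatorname{Tr}(J_XP^{-z}).\tag{0.2}
$$
Regularized Ricci tensors of loop groups have been studied by Freed [F] and in [CDMP].

Since $J_X\ge0$, one may hope for an estimate
$$
\operatorname{Ric}_A(X,X)\ge c\,\|X\|^2\quad\text{with }c>0\text{ independent of }A\text{ and }X.\tag{0.3}
$$
In finite dimensions such an estimate gives a spectral gap, by Lichnerowicz's theorem. This is the basis of Singer's geometric approach to the mass gap, mentioned by Jaffe and Witten [JW]. The question whether the regularized tensor has a positive lower bound is stated explicitly by Orland [O, Sect. 6], who also notes that some details of Singer's calculation were never published. Moncrief, Marini and Maitra [MMM] proposed to use instead the Bakry–Émery tensor $\operatorname{Ric}+\operatorname{Hess}S$, where $e^{-S}$ is the vacuum density. Mondal [Mo] pursued this with a cutoff regularization. To our knowledge, (0.3) has not been decided for any $M$ and $G$.

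We show that (0.3) always fails, even when $c$ is allowed to be negative.

After some preparations on regularized traces (Section 1), we prove in Section 2 that (0.2) is independent of $P$ and that
$$
\operatorname{Ric}_A(X,X)=\tfrac34\,\partial_\varepsilon^2\log\det\Delta_{A+\varepsilon X}\big|_{\varepsilon=0}+\tfrac32\,m(A,X)+c_n\|X\|^2.\tag{0.4}
$$
Here $m(A,X)$ pairs $b^*b$ with the regular part of the Green's function of $\Delta_A$ on the diagonal.

Section 3 contains estimates for magnetic heat kernels. In Section 4 we apply them to connections $A_s=A_0+s\,\alpha\otimes H$ and directions $Y=\beta\otimes H$. Here $H\neq0$ lies in the Lie algebra, and $\alpha,\beta$ are 1-forms supported in a ball where $A_0$ is flat. The first term in (0.4) stays bounded as $s\to\infty$, whereas the second does not. For $n=3$ we find, with an explicit $C_H>0$,
$$
\operatorname{Ric}_{A_s}(Y,Y)=-C_H\,s^{1/2}\int_M|\beta|^2|d\alpha|^{1/2}\,dx+o(s^{1/2}).\tag{0.5}
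$$
For $n=2$ the divergence is logarithmic. We also show that neither a weight $S$ of quadratic growth nor a cutoff of bounded trace restores a positive bound.

In Section 5 we show that for $n=3$ there is not even a local lower bound.

These results concern the curvature criterion only. They say nothing about the existence of the mass gap itself.

## 1. Trace defects for odd class operators

All bundles are complexified. Let $T$ be a classical $\psi$do of integer order, with symbol $\sum t_j(x,\xi)$, where $t_j$ is homogeneous of degree $j$. Let $P$ be a positive invertible elliptic classical $\psi$do of order 2. Then $\operatorname{Tr}(TP^{-z})$ extends meromorphically, and near $z=0$,
$$
\operatorname{Tr}(TP^{-z})=\frac{\operatorname{res}T}{2z}+C_0(T,P)+O(z),\qquad
\operatorname{res}T=\frac1{(2\pi)^{n}}\int_M\int_{|\xi|=1}\operatorname{tr}t_{-n}\,dS\,dx .
$$
The functional $C_0(\cdot,P)$ is linear, and continuous on the classical operators of a fixed order. It satisfies the trace defect formulas
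$$
C_0(T,P)-C_0(T,P')=-\tfrac12\operatorname{res}\bigl(T(\log P-\log P')\bigr),\tag{1.1}
$$
$$
C_0([T,T'],P)=-\tfrac12\operatorname{res}\bigl(T[T',\log P]\bigr).\tag{1.2}
$$
They are due to Okikiolu [Ok], Kontsevich and Vishik [KV], and Melrose and Nistor [MN]. A derivation from the resolvent is given by Grubb [Gr].

As in [KV], $T$ is of *odd class* when $t_j(x,-\xi)=(-1)^jt_j(x,\xi)$ for all $j$. This class contains the differential operators and the inverses of its invertible elliptic elements, and it is closed under composition. For $n=3$ the residue vanishes on it.

By a *regulator* we mean a positive invertible odd class operator of order 2 with principal symbol $|\xi|^2I$. Examples are $\Delta_A$, the Hodge and Bochner Laplacians of $A$ on 1-forms, and their block diagonal parts with respect to $\Pi$. If such an operator has a kernel, we add the projection onto it. Leaving the kernel out of (0.2) instead would only lower the value, since $J_X\ge0$.

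**Lemma 1.1.** *Let $P,P'$ be regulators, and let $T,T'$ be of odd class and of orders $d,d'$.*

1° *$\log P-\log P'$ is of odd class and of order $-1$, with principal symbol $(p_1-p_1')/|\xi|^2$.*

2° *For $n=3$, both (1.1) and (1.2) vanish. For $n=2$, (1.1) vanishes if $d\le-2$, and (1.2) vanishes if $d+d'\le-2$.*

*Proof.* In local coordinates, $(P-\lambda)^{-1}$ has a symbol $\sum_{j\ge0}q_{-2-j}$ with $q_{-2}=(|\xi|^2-\lambda)^{-1}I$. By the parametrix recursion, $q_{-2-j}$ has parity $(-1)^j$ in $\xi$, and it is $O(\lambda^{-2})$ for $j\ge1$. The symbol of $\log P$ is $\log|\xi|^2\,I+\sum_{j\ge1}l_{-j}$. Contracting the Cauchy integral to the negative axis [Gr, Lemma 1.2] gives
$$
l_{-j}(x,\xi)=-\int_{-\infty}^0q_{-2-j}(x,\xi,\lambda)\,d\lambda .
$$
So $l_{-j}$ has parity $(-1)^j$. Since $q_{-3}-q'_{-3}=-(p_1-p_1')(|\xi|^2-\lambda)^{-2}$, we get 1°.

The leading term of $\log P$ is scalar and even, so $[T',\log P]$ is of odd class and of order $d'-1$. Now 2° follows from the parity when $n=3$, and from the orders when $n=2$. ∎

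## 2. The Ricci tensor and the Hessian of the determinant

Let $A$ be irreducible and let $X$ be horizontal at $A$. Write $\Delta=\Delta_A$ and $Q=\Delta^{-1}$. In an orthonormal frame, $b^*Y=-\sum[X_i,Y_i]$. Because $d_A^*X=0$, we have
$$
d_A^*b=b^*d_A=-\sum_i\operatorname{ad}X_i\,\nabla_i=:L .
$$
Thus $L$ is symmetric. With $W=b^*b$,
$$
\Delta_\varepsilon:=\Delta_{A+\varepsilon X}=\Delta+2\varepsilon L+\varepsilon^2W,\qquad W\ge0,\quad\operatorname{tr}W=|X|^2.\tag{2.1}
$$
Define $\log\det\Delta=-\partial_z\operatorname{Tr}\Delta^{-z}|_{z=0}$, and set
$$
h(A,X)=\partial_\varepsilon^2\log\det\Delta_\varepsilon\big|_{\varepsilon=0},\qquad m(A,X)=C_0(WQ,\Delta).
$$
The number $(\det\Delta)^{1/2}$ is the regularized volume of the gauge orbit, whose first variation was studied in [MRT].

**Theorem 2.1.** *The number $\operatorname{Ric}_A(X,X)=C_0(J_X,P)$ is the same for all regulators $P$, and*
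$$
\operatorname{Ric}_A(X,X)=\tfrac34h(A,X)+\tfrac32m(A,X)+c_n\|X\|^2,\qquad c_2=\tfrac3{8\pi},\quad c_3=0.\tag{2.2}
$$

*Proof.* $J_X$ is of odd class and of order $-2$, so the independence of $P$ follows from Lemma 1.1. Regard $T=\Pi bQ$ and $T'=b^*\Pi$ as operators on the direct sum of 1-forms and 0-forms, with the regulator $P\oplus\Delta$. Then $3TT'=J_X$ and $T'T=(W-LQL)Q$. Since (1.2) vanishes,
$$
\operatorname{Ric}_A(X,X)=3m(A,X)-3C_0(LQLQ,\Delta).\tag{2.3}
$$

Put $T_\varepsilon=(2L+2\varepsilon W)\Delta_\varepsilon^{-1}$. We have $\partial_\varepsilon\operatorname{Tr}\Delta_\varepsilon^{-z}=-z\operatorname{Tr}(T_\varepsilon\Delta_\varepsilon^{-z})$. Together with (1.1) this gives
$$
\partial_\varepsilon\log\det\Delta_\varepsilon=C_0(T_\varepsilon,\Delta_\varepsilon)
=C_0(T_\varepsilon,\Delta)-\tfrac12\operatorname{res}\bigl(T_\varepsilon(\log\Delta_\varepsilon-\log\Delta)\bigr).\tag{2.4}
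$$
The last term is zero for $n=3$.

For $n=2$, the operator under the residue has order $-2$. By Lemma 1.1 its principal symbol is $4\varepsilon\,\sigma_L^2/|\xi|^4$, where $\sigma_L=-i\operatorname{ad}X(\xi)$. The integral of $\operatorname{tr}\sigma_L^2=|X(\xi)|^2$ over the unit circle is $\pi|X|^2$. So the last term in (2.4) equals $-\varepsilon\|X\|^2/2\pi$.

In both cases, differentiation of (2.4) at $\varepsilon=0$ gives
$$
h(A,X)=2m(A,X)-4C_0(LQLQ,\Delta)-\tfrac43c_n\|X\|^2 .
$$
Insertion in (2.3) shows (2.2). ∎

**Remark 2.2.** Replacing $P$ by $\mu^{-2}P$ adds $\log\mu\cdot\operatorname{res}J_X$ to (0.2). This is zero for $n=3$ and $\frac3{4\pi}\log\mu\,\|X\|^2$ for $n=2$. So the existence of a lower bound does not depend on the choice of scale.

We shall use the heat kernel $K_A(t,x,y)$ of $\Delta_A$ and its trace $Z(t,A)$. The first two terms in the small-time expansion of $K_A(t,x,x)$ are independent of $A$ (see [Gi]). Hence $K_A-K_{A'}=O(t^{2-n/2})$ on the diagonal. Taking Mellin transforms, we find for irreducible $A,A'$ that
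$$
\log\det\Delta_A-\log\det\Delta_{A'}=-\int_0^\infty\bigl(Z(t,A)-Z(t,A')\bigr)\frac{dt}t,\tag{2.5}
$$
and, when $X$ is horizontal at both,
$$
m(A,X)-m(A',X)=\int_0^\infty\!\!\int_M\operatorname{tr}\bigl(W\,(K_A-K_{A'})(t,x,x)\bigr)\,dx\,dt.\tag{2.6}
$$
The same expansion shows that $m(A,X)$ is the integral of $W$ against a continuous endomorphism depending only on $A$. Thus
$$
|m(A,X)|\le C_A\|X\|^2.\tag{2.7}
$$

## 3. Heat kernels in a strong magnetic field

We recall the Feynman–Kac–Itô formula (see e.g. [H]). Let $k_0$ be the scalar heat kernel of $M$. Let $\mu_t^{x,y}$ be the conditional Wiener measure on paths from $x$ to $y$, of total mass $k_0(t,x,y)$. The heat kernel of $\nabla^*\nabla$ for a unitary connection $\nabla$ is the $\mu_t^{x,y}$-integral of stochastic parallel transport. This transport is unitary and depends only on the connection near the path. In particular, the norm of the kernel is at most $k_0(t,x,y)$.

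For $0<t\le1$ one has the Gaussian bounds
$$
k_0(t,x,y)\le Ct^{-n/2}e^{-c\,d(x,y)^2/t},\qquad
\mu_t^{x,x}\{\text{loops reaching distance }r\}\le Ct^{-n/2}e^{-cr^2/t}.\tag{3.1}
$$

For a real 1-form $a$, let $k_a$ be the heat kernel of $(d+ia)^*(d+ia)$, and let $\Phi_a$ be the Stratonovich integral of $a$ along a loop. Then $\Phi_a$ is linear in $a$, and
$$
0\le k_a(t,x,x)=\int e^{i\Phi_a}\,d\mu_t^{x,x}=\int\cos\Phi_a\,d\mu_t^{x,x}.\tag{3.2}
$$
The limit (3.5) below is a form of Lévy's area formula, used by Bismut [B] to prove Demailly's Morse inequalities. We include a short proof.

**Lemma 3.1.** *Let $B=|da(x)|$, and write $\tau/\sinh\tau=\sum\gamma_j\tau^j$. For $0<t\le1$, uniformly in $x$,*
$$
\int(i\Phi_a)^j\,d\mu_t^{x,x}=(4\pi t)^{-n/2}\bigl(j!\,\gamma_jB^jt^j+O(t^{j+1})\bigr),\tag{3.3}
$$
$$
0\le(k_0-k_{\sigma a})(t,x,x)\le Ct^{-n/2}\min(1,\sigma^2t^2)\quad\text{for all }\sigma\in\mathbb R.\tag{3.4}
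$$
*For fixed $x$ and $\tau>0$,*
$$
\lim_{\sigma\to\infty}\frac{k_{\sigma a}(\tau/\sigma,x,x)}{k_0(\tau/\sigma,x,x)}=\frac{\tau B}{\sinh\tau B}.\tag{3.5}
$$

*Proof.* The kernel $k_{\sigma a}$ is smooth in $\sigma$, so $\Phi_a$ has moments of all orders. The expansion
$$
k_{\sigma a}(t,x,x)\sim(4\pi t)^{-n/2}\sum_j u_j(x,\sigma)t^j
$$
may be differentiated in $\sigma$ [BGV, Ch. 2].

The coefficient $u_j$ is a universal polynomial of weight $2j$ in $\sigma\,da$, the Riemann tensor and their covariant derivatives [Gi]. Each curvature has weight 2 and each derivative has weight 1. So $u_j$ has degree at most $j$ in $\sigma$, and the coefficient of $\sigma^j$ depends only on $da(x)$. By Mehler's formula for a constant field in $\mathbb R^n$, this coefficient is $\gamma_jB^j$. Applying $\partial_\sigma^j$ at $\sigma=0$ gives (3.3).

The estimate (3.4) follows from (3.1), (3.2), the case $j=2$ of (3.3), and $1-\cos y\le y^2/2$.

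By (3.3), the moments of $\Phi_a/t$ under the normalized measure converge, as $t\to0$, to those of the law with characteristic function $\tau B/\sinh\tau B$. This function is analytic near $0$, so the law is determined by its moments. Therefore $\Phi_a/t$ converges in law, which gives (3.5). ∎

The parametrix construction shows that the remainder in (3.3) is controlled by a lower bound on the injectivity radius and by bounds on finitely many derivatives of $a$ and of the Riemann tensor. This will be used in Section 5.

Define
$$
I(a,x)=\int_0^1(k_0-k_a)(t,x,x)\,dt\ \ge0,
$$
which is even in $a$, and
$$
\kappa=(4\pi)^{-3/2}\int_0^\infty\Bigl(1-\frac\tau{\sinh\tau}\Bigr)\frac{d\tau}{\tau^{3/2}}=-\frac{(2-\sqrt2)\,\zeta(1/2)}{8\pi}>0 .
$$

**Lemma 3.2.** *Fix $a$, and let $B=|da(x)|$.*

1° *If $B>0$ and $\eta>0$, there is a $T$ such that, for all large $\sigma$,*
$$
k_{\sigma a}(t,x,x)\le\eta\,t^{-n/2}\quad\text{for }T/\sigma\le t\le1 .
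$$

2° *For $n=3$, $\sigma^{-1/2}I(\sigma a,x)\to\kappa B^{1/2}$ as $\sigma\to\infty$, boundedly in $x$.*

3° *For $n=2$, $I(\sigma a,x)\le\frac1{4\pi}\log\sigma+C$ for $\sigma\ge1$. If $B>0$, then $I(\sigma a,x)/\log\sigma\to\frac1{4\pi}$.*

*Proof.* Let $t_0=T/2\sigma$. For $2t_0\le t\le1$, the semigroup property and (3.1) give
$$
k_{\sigma a}(t,x,x)\le Ct^{-n/2}\int_M|k_{\sigma a}(t_0,x,y)|\,dy .
$$
By (3.1), the region $d(x,y)\ge R\sqrt{t_0}$ contributes arbitrarily little to the integral when $R$ is large, uniformly in $t_0$. By the Cauchy–Schwarz inequality, the remaining region contributes at most
$$
C\bigl(R^n\,t_0^{n/2}\,k_{\sigma a}(2t_0,x,x)\bigr)^{1/2}.
$$
By (3.5) this tends to $C'R^{n/2}(TB/\sinh TB)^{1/2}$. Choosing first $R$ and then $T$ large, we get 1°.

For 2°, substitute $t=\tau/\sigma$ and use (3.5). Convergence is dominated by $C\tau^{-3/2}\min(1,\tau^2)$, in view of (3.4).

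For 3°, the interval $t\le T/\sigma$ contributes a bounded amount for each fixed $T$, by (3.4). On the rest we have $k_0=(4\pi t)^{-1}+O(1)$. The upper bound follows from $k_{\sigma a}\ge0$, and the matching lower bound from 1°. ∎

## 4. The absence of lower bounds

Let $U'\Subset U$ be concentric small coordinate balls. Let $A_0$ be an irreducible connection which equals $d$ in a trivialization over $U$.

Such connections exist. Cut off a given connection form so that it vanishes on $U$ and on a second ball disjoint from $U$. In the second ball, add small non-closed 1-forms with disjoint supports, one along each vector of a basis of the Lie algebra $\mathfrak g$. The holonomy group is then $G$.

Fix $H\in\mathfrak g\setminus\{0\}$, and let $i\theta_1,\dots,i\theta_N$ be the eigenvalues of $\operatorname{ad}H$, so that $\sum\theta_j^2=|H|^2$. For real 1-forms $a,\beta$ compactly supported in $U'$, with $d^*\beta=0$, put
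$$
A(a)=A_0+a\otimes H,\qquad Y=\beta\otimes H .
$$
Since $[H,H]=0$, the form $Y$ is horizontal at every $A(a)$. Over $U$, in an eigenbasis of $\operatorname{ad}H$,
$$
d_{A(a)}=\operatorname{diag}(d+i\theta_ja),\qquad W=|\beta|^2\operatorname{diag}(\theta_j^2).\tag{4.1}
$$
In the next two lemmas, all constants are independent of $a$ and $\beta$.

**Lemma 4.1.** *Every $A(a)$ is irreducible, and $\Delta_{A(a)}\ge c>0$. Consequently,*
$$
0\le K_{A(a)}(t,x,x)\le Ce^{-ct}\quad\text{for }t\ge1.\tag{4.2}
$$

*Proof.* We have $A(a)=A_0$ on $V=M\setminus\overline{U'}$. A gauge transformation that is parallel over $V$ is constant on the connected shell $U\cap V$. It therefore extends to an $A_0$-parallel one on $M$, and so is central. This shows the irreducibility.

In the same way, $E$ has no nonzero parallel section over $V$. Rellich's theorem then gives $\|\phi\|_{L^2(V)}\le C\|d_{A(a)}\phi\|$. Apply the Poincaré inequality $\|f\|\le C(\|df\|+\|f\|_{L^2(V)})$ to $f=|\phi|$, and use Kato's inequality $|df|\le|d_{A(a)}\phi|$. This gives the lower bound on $\Delta_{A(a)}$.

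Finally, $K(t,x,x)\le e^{-c(t-1)}K(1,x,x)$ by the eigenfunction expansion, and $K(1,x,x)\le k_0(1,x,x)$. ∎

The next lemma rests on the diamagnetic mechanism in (3.2), which was applied to determinants by Schrader and Seiler [SS].

**Lemma 4.2.** *One has*
$$
m(A(a),Y)=-\sum_j\theta_j^2\int_M|\beta|^2\,I(\theta_ja,x)\,dx+O(\|\beta\|^2).\tag{4.3}
$$
*With $Z''(t)=\partial_\varepsilon^2Z(t,A(a+\varepsilon\beta))|_{\varepsilon=0}$, one has*
$$
h(A(a),Y)=-\int_0^\infty Z''(t)\frac{dt}t.\tag{4.4}
$$
*Here $|Z''(t)|\le C\|\beta\|_\infty^2e^{-ct/2}$ for $t\ge1$, while for $t\le1$ and every $l$,*
$$
|Z''(t)|\le|H|^2\int_M\!\int\Phi_\beta^2\,d\mu_t^{x,x}\,dx+C_l\,t^l\,\|\beta\|_\infty^2.\tag{4.5}
$$
*In particular, for fixed $\beta$, the number $h(A(a),Y)$ is bounded independently of $a$.*

*Proof.* Choose $\delta>0$ with $2\delta<\operatorname{dist}(U',\partial U)$. By (3.1), the loops that reach distance $\delta$ from their base point contribute $O(t^\infty)$ to each of our heat kernels, whatever the connection.

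If $x$ is within $\delta$ of $U'$, the other loops stay in $U$, so by (4.1),
$$
K_{A(a)}(t,x,x)=\operatorname{diag}\bigl(k_{\theta_ja}(t,x,x)\bigr)+O(t^\infty).\tag{4.6}
$$
Insert (4.6) for $t\le1$ and (4.2) for $t\ge1$ in (2.6), with $A'=A_0$. In view of (2.7), this gives (4.3).

For the remaining $x$, the short loops miss $U'$, and their contribution does not depend on $a$. So if we define
$$
r(t,a)=Z(t,A(a))-\sum_j\int_Mk_{\theta_ja}(t,x,x)\,dx,
$$
then
$$
r(t,a)-r(t,0)=O(t^\infty),\quad\text{uniformly in }a.\tag{4.7}
$$

To differentiate this estimate we let $\varepsilon=\sigma+i\eta$ be complex. By homogeneity we may assume $\|\beta\|_\infty=1$, so that $W\le|H|^2$. The heat trace of $\Delta_\varepsilon$ in (2.1) is entire in $\varepsilon$, and $\operatorname{Re}\Delta_\varepsilon=\Delta_\sigma-\eta^2W$.

Orthonormalizing the root vectors of $\Delta_\varepsilon$ gives a system $(e_\nu)$ such that its eigenvalues are the numbers $\langle\Delta_\varepsilon e_\nu,e_\nu\rangle$. By Lidskii's theorem and Jensen's inequality,
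$$
|\operatorname{Tr}e^{-t\Delta_\varepsilon}|\le e^{t\eta^2|H|^2}\sum_\nu e^{-t\langle\Delta_\sigma e_\nu,e_\nu\rangle}\le e^{t\eta^2|H|^2}Z(t,A(a+\sigma\beta)).\tag{4.8}
$$
The scalar magnetic heat traces satisfy the same inequality.

For $t\ge1$, (4.2) bounds (4.8) by $Ce^{-ct/2}$ on the strip $\eta^2|H|^2\le c/2$. Cauchy's estimate gives the asserted bound on $Z''$.

For $t\le1$, the function $r(t,a+\varepsilon\beta)-r(t,0)$ is $O(t^{-n/2})$ on the strip $|\eta|\le1$ by (4.8), and $O(t^\infty)$ on the real axis by (4.7). By the three lines theorem it is $O(t^\infty)$ on $|\eta|\le\frac12$. Hence its second derivative at $0$ is $O(t^\infty)$. Moreover, (3.2) gives
$$
\bigl|\partial_\varepsilon^2k_{\theta_j(a+\varepsilon\beta)}(t,x,x)\bigr|\le\theta_j^2\int\Phi_\beta^2\,d\mu_t^{x,x}
$$
for real $\varepsilon$. This proves (4.5).

By (3.3), the right-hand side of (4.5) is $O(t^{2-n/2})$ for fixed $\beta$. This is integrable against $dt/t$, since $n\le3$. As the bounds hold for all $a$, we may take second difference quotients in (2.5) and use dominated convergence. This gives (4.4) and the last assertion. ∎

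We can now determine the leading term of the Ricci curvature.

**Theorem 4.3.** *Let $\alpha,\beta$ be real 1-forms compactly supported in $U'$, with $d^*\beta=0$. Let $A_s=A_0+s\,\alpha\otimes H$ and $Y=\beta\otimes H$. If $n=3$, then*
$$
\lim_{s\to\infty}\frac{\operatorname{Ric}_{A_s}(Y,Y)}{s^{1/2}}=-\frac{3\kappa}2\sum_j|\theta_j|^{5/2}\int_M|\beta|^2|d\alpha|^{1/2}\,dx.\tag{4.9}
$$
*If $n=2$, then*
$$
\limsup_{s\to\infty}\frac{\operatorname{Ric}_{A_s}(Y,Y)}{\log s}\le-\frac3{8\pi}\int_{\{d\alpha\ne0\}}|Y|^2\,dx.\tag{4.10}
$$
*When $\beta$ is supported in $\{d\alpha\neq0\}$, the limit in (4.10) exists and equality holds.*

*Proof.* By Theorem 2.1 and Lemma 4.2,
$$
\operatorname{Ric}_{A_s}(Y,Y)=-\tfrac32\sum_j\theta_j^2\int_M|\beta|^2\,I(s|\theta_j|\alpha,x)\,dx+O(1).
$$
Now apply Lemma 3.2. Since $I\ge0$, Fatou's lemma gives (4.10). Dominated convergence gives the other two statements. ∎

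**Corollary 4.4.** *For every $C>0$ and every integer $k\ge1$, there are an irreducible connection $A$ and a $k$-dimensional space of horizontal forms on which $\operatorname{Ric}_A(Y,Y)\le-C\|Y\|^2$. In particular, (0.3) fails for every $c\in\mathbb R$.*

*Proof.* Take $\alpha$ with $d\alpha\not\equiv0$. The forms $\beta=d^*\omega$, with $\omega$ a 2-form supported in $\{d\alpha\ne0\}$, make up an infinite-dimensional space. On a $k$-dimensional subspace, the quadratic forms on the left of (4.9) or (4.10) converge pointwise, hence uniformly on the unit sphere. The limit is negative definite. ∎

Next we add a weight. Take $\beta=\alpha\ne0$ coclosed. The line $A_s$ is then horizontal with velocity $Y$, so it projects to a geodesic of $\mathcal B$. For a function $S$ on $\mathcal B$, this gives $\operatorname{Hess}S(Y,Y)=\partial_s^2S(A_s)$.

**Corollary 4.5.** *Suppose that $S(A_s)$ is $C^2$ in $s$. Suppose also that, as $s\to\infty$, it is bounded above by $o(s^{5/2})$ if $n=3$, or by $o(s^2\log s)$ if $n=2$. Then $(\operatorname{Ric}+\operatorname{Hess}S)(Y,Y)$ is unbounded below along $A_s$.*

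*Proof.* We have $d\alpha\not\equiv0$, since otherwise $\alpha$ would be both exact and coclosed. Also, $\alpha$ cannot vanish on the open set $\{d\alpha\neq0\}$. So the right-hand sides of (4.9) and (4.10) are negative.

A lower bound would then force $\partial_s^2S(A_s)\ge c\,s^{1/2}$, respectively $\ge c\log s$, for large $s$ and some $c>0$. Two integrations contradict the hypothesis. ∎

**Remark 4.6.** The Yang–Mills energy and the Chern–Simons functional are polynomials of degree at most 2 along $A_s$. By Lemma 4.2, $\log\det\Delta_{A_s}=O(s^2)$. So the corollary covers all their linear combinations.

The leading semiclassical weight in [MMM] is a multiple of the least Euclidean action with given boundary values. Its analogue on $(-\infty,0]\times M$ is $O(s^2)$ if it is finite at $A_0$, since one may append the linear path from $A_0$ to $A_s$. It is therefore covered whenever it is $C^2$ along the line. We make no claim about the exact vacuum density.

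Finally, one might keep a cutoff in place, and consider the nonnegative quantity $\operatorname{Tr}(J_Y\Xi_A)$ with a trace class operator $\Xi_A\ge0$.

**Corollary 4.7.** *Let $\beta$ be supported in $\{d\alpha\ne0\}$. Then the operator norm of $J_Y$ at $A_s$ tends to $0$. Hence $\operatorname{Tr}(J_Y\Xi_{A_s})\to0$ for every family of cutoffs with bounded trace.*

This applies to projections of a fixed rank. It also applies to $\Xi_A=e^{-t\nabla_A^*\nabla_A}$ with $t$ fixed, whose kernel is bounded by $k_0$.

*Proof.* Let $w_s(t)=\operatorname{Tr}(We^{-t\Delta_{A_s}})$. By (4.6), Lemma 3.2 1° and dominated convergence in $x$, we have $\limsup_{s\to\infty}w_s(t)=O(t^\infty)$ as $t\to0$. Since $w_s$ is nonnegative and decreasing in $t$, it follows that $w_s(t)\to0$ for each $t>0$.

For every $\delta>0$, (0.1) gives
$$
\|J_Y\|\le3\delta\|W\|_\infty+3\int_\delta^\infty w_s(t)\,dt .
$$
The integral tends to $0$ by dominated convergence, using (3.1) and (4.2). ∎

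## 5. Extension to arbitrarily small neighborhoods

The connections $A_s$ tend to infinity. For $n=3$, concentrating the field brings the same effect arbitrarily close to any point.

**Theorem 5.1.** *Let $n=3$. For every connection $A$ and all $\delta,C>0$, there are an irreducible connection $A'$ with $\|A'-A\|_{L^2}<\delta$ and a horizontal $Y\ne0$ such that $\operatorname{Ric}_{A'}(Y,Y)\le-C\|Y\|^2$.*

*Proof.* The construction of $A_0$ in Section 4 changes a given connection arbitrarily little in $L^2$. So we may assume $A=A_0$.

Take normal coordinates $x=\rho y$ at a point of $U'$, with $\rho$ small. The metrics $g_\rho=\rho^{-2}g$ have uniformly bounded geometry, and converge smoothly to the Euclidean metric on bounded sets of $y$.

In the variable $y$, fix a 1-form $\alpha$ supported in $|y|<2$, with $d\alpha=dy_1\wedge dy_2$ on $|y|\le1$. Fix also a 2-form $\omega$ supported in $|y|<1$ whose Euclidean codifferential is not zero. Let $\beta$ be the $g_\rho$-codifferential of $\omega$. It is coclosed for $g$ as well. In the metric $g$,
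$$
\|\alpha\|^2=O(\rho),\qquad\|\beta\|^2=O(\rho),\qquad\|\beta\|_\infty=O(\rho^{-1}).\tag{5.1}
$$

Put $A'=A(s\alpha)$ with $s\ge1$, and $Y=\beta\otimes H$. The constants below are independent of $s$ and of small $\rho$. When we pass from $g$ and the time $\rho^2t$ to $g_\rho$ and the time $t$, the quantities $\Phi_a$, $\mu_t^{x,x}\,dx$, $|\beta|^2dt$ and $dt/t$ are unchanged. For $g_\rho$, the estimates (3.1) and (3.3) hold uniformly in $\rho$, with $a=\alpha$ or $a=\beta$.

We first estimate $m$, working with $g_\rho$. On $|y|\le1$ the norm $|d\alpha|$ is close to 1. Use $1-\cos u\ge u^2/2-u^4/24$, and (3.3) with $j=2,4$. For $\theta_j\ne0$ this gives
$$
(k_0-k_{s\theta_j\alpha})(t,x,x)\ge c\,s^2t^{1/2}\quad\text{for }t\le c'/s,\ |y|\le1 .
$$
The left-hand side is nonnegative at all other times. Hence (4.3) and (5.1) give
$$
m(A',Y)\le-c_1s^{1/2}+C_1,\qquad c_1>0.\tag{5.2}
$$

To estimate $h$, split the integral (4.4) at the $g$-time $\rho^2$. By Duhamel's formula,
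$$
Z''(t)=-2t\operatorname{Tr}(We^{-t\Delta})+4t\int_0^t\operatorname{Tr}\bigl(Le^{-u\Delta}Le^{-(t-u)\Delta}\bigr)\,du .
$$
The last term is nonnegative, since $L$ is symmetric. By (3.1), (4.2) and (5.1), the part $t\ge\rho^2$ of (4.4) is therefore at most
$$
2\int_{\rho^2}^\infty\operatorname{Tr}(We^{-t\Delta})\,dt\le C_2\,\rho^{-1}\|\beta\|^2\le C_3 .
$$

For $t\le\rho^2$ we use (4.5) with $l=1$. Its last term contributes $O(\rho^2\|\beta\|_\infty^2)=O(1)$. In its first term we pass to $g_\rho$, so that the time interval becomes $(0,1]$. Note that $\Phi_\beta$ vanishes on loops that miss the support of $\beta$. Let $d(x)$ be the $g_\rho$-distance from $x$ to $\{|y|\le1\}$. The Cauchy–Schwarz inequality, (3.3) with $j=4$, and (3.1) give
$$
\int\Phi_\beta^2\,d\mu_t^{x,x}\le C_4\,t^{1/2}e^{-c\,d(x)^2/2}\quad\text{for }t\le1 .
$$
The integral of this against $dx\,dt/t$ is bounded, since $g_\rho$-balls of radius $r$ have volume $O(r^3)$. Altogether,
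$$
h(A',Y)\le C_5.\tag{5.3}
$$

By (2.2), (5.2) and (5.3), we can fix $s$ so that $\operatorname{Ric}_{A'}(Y,Y)\le-1$ for all small $\rho$. By (5.1), both $\|A'-A_0\|^2$ and $\|Y\|^2$ are then $O(\rho)$. The theorem follows by taking $\rho$ small. ∎
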